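\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Counting Real Roots by Birkhoff Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest possible number of real roots of a sum of $s$ powers of real polynomials of degree 1, with arbitrary shifts and arbitrary nonnegative integer exponents. For every $s\geq 2$ it is exactly $4s-4$. Linear bounds were known when all terms have the same exponent, or when at most two shifts occur. In general, Wronskian determinants gave a bound of order $s^3$. As a consequence we determine, within a factor of 4, the number of powers needed to represent any polynomial whose roots are all real. The proof starts from the correspondence between shifted powers and Birkhoff interpolation conditions found by Garc\'ia-Marco and Koiran, and adds to it a planar gluing argument.
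\end{abstract}

\section{Introduction}

This paper is about the real roots of polynomials given by an expression
\begin{equation}\label{model}
f(x)=\sum_{i=1}^s c_i(x-a_i)^{e_i},
\end{equation}
where the coefficients $c_i$ and the {\em shifts} $a_i$ are real numbers, and the exponents $e_i$ are nonnegative integers. We call such an expression a {\em sum of $s$ affine powers}. Its degree may be arbitrarily large compared to $s$, and the problem is to bound the number of real roots in terms of $s$ alone.

If all the shifts are equal, Descartes' rule gives at most $2s-1$ roots. If all the exponents are equal, a rule of Sylvester gives at most $s$ roots. When shifts and exponents both vary, the best published bound that we know of is $O(s^3)$, from the Wronskian method of Koiran, Portier and Tavenas~\cite{KPT}. We close the gap between linear and cubic growth, and find the exact answer.

\begin{theorem}\label{main}
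Let $s\geq 2$. A nonzero polynomial of the form~(\ref{model}) has at most $4s-4$ distinct real roots.
\end{theorem}

This bound is attained for every $s\geq 2$ (Proposition~\ref{sharp}). It also yields lower bounds of the optimal order for a large class of polynomials. Suppose that $f$ has degree $d$, that all its roots are real, and that their largest multiplicity is $\mu<d$. We show that the least $s$ for which $f$ can be written as in~(\ref{model}) lies between $(d-\mu+5)/4$ and $d-\mu+1$. For instance, the polynomial $(x-1)(x-2)\cdots(x-d)$ with $d\geq 2$ needs at least $d/4+1$ terms, whatever exponents are used.

\subsection*{Motivation and earlier results}

The $\tau$-conjecture of Shub and Smale~\cite{SS} and Koiran's real $\tau$-conjecture~\cite{Koiran} predict that certain short expressions have few integer, respectively real, roots. Each of them implies a major lower bound in algebraic complexity. Both are very general, and this has led to the study of restricted classes of expressions. Sums of affine powers form one of the most basic classes, since they are the univariate depth 3 powering circuits. They were investigated from the point of view of lower bounds in~\cite{KKPS,GK}, and of algorithms in~\cite{GKP}.

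For this class a polynomial bound is available. It is shown in~\cite{KPT} that the number of real roots of a linear combination of $s$ independent analytic functions is at most $s-1$ plus twice the total number of real roots of the successive Wronskians $W_1,\ldots,W_s$. For the terms of~(\ref{model}), $W_j$ has $O(j^2)$ distinct roots, and the bound $O(s^3)$ follows. The exponent matters for applications. A cubic bound shows only that a polynomial with $d$ distinct real roots needs $\Omega(d^{1/3})$ terms, whereas $\lceil (d+1)/2\rceil$ terms suffice for every polynomial of degree $d$~\cite{GK}.

Lower bounds of order $d$ were obtained by Garc\'ia-Marco and Koiran~\cite{GK}, improving on the order $\sqrt d$ of~\cite{KKPS}. They do not count roots. They prove a linear independence theorem, and apply it to polynomials which are themselves short sums of large powers. That argument does not apply directly to a polynomial specified by its roots.

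\subsection*{Birkhoff interpolation}

In a Birkhoff interpolation problem one prescribes some derivatives $g^{(k)}(a)$ of a polynomial $g$, and the orders $k$ used at a point $a$ need not be consecutive~\cite{LJR}. The key idea of~\cite{GK} is that a power $(x-a)^e$ is dual to a single such condition. It therefore occupies a single cell in an array whose coordinates are a position on the line and an order of derivation. Over the reals one can count sign changes in this array with Rolle's theorem, as in the regularity theorem of Atkinson and Sharma~\cite{AS}. Each cell is then charged two units, whatever the size of the exponent. This is how a linear bound replaces the quadratic one given by the Wronskian.

We use the same array and the same count. By itself, the count applies to the one-sided sums
$$F_+(x)=\sum_{i:\,a_i\leq x}c_i(x-a_i)^{e_i}\qquad\text{and}\qquad F_-(x)=\sum_{i:\,a_i> x}c_i(x-a_i)^{e_i},$$
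and shows that each has $O(s)$ sign changes. This much is classical, and belongs to the Budan--Fourier theory of splines~\cite{dBS,LJR}. The difficulty is that $f=F_++F_-$, and that a sum of two functions with few sign changes may have many.

Our new ingredient is an analogue of Rouch\'e's theorem in the array. We color each cell according to whether $F_+$ or $F_-$ dominates there. One color occupies the left side of the array and the other the right side. As in the game of Hex, there is an interface between them which reaches the real line. We show that $F_+$ pays for the roots of $f$ to the right of the interface, and $F_-$ for those to its left.

\subsection*{The rules of Descartes and Sylvester}

Theorem~\ref{main} can be seen as a common extension of the two classical rules mentioned above; see~\cite{Reznick} for a modern account of Sylvester's rule. Each of them has been extended before. Avenda\~no~\cite{Avendano} proved a linear bound for sums of terms $c\,x^{\alpha}(ax+b)^{\beta}$, and Bihan and El Hilany~\cite{BE} made it sharp. This covers~(\ref{model}) when there are only two distinct shifts. More recently, Duan~\cite{Duan} and Oliveira~\cite{Oliveira} proved a linear bound on the number of critical points of a sum of negative powers of quadratic polynomials with a common exponent. Linear combinations of radicals of polynomials are studied in~\cite{BKLNZ}. We know of no earlier linear bound in which the numbers of distinct shifts and of distinct exponents are both unrestricted.

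\subsection*{Outline}

Section~\ref{translation} restates the problem in terms of interpolation, and turns an expression~(\ref{model}) into a sequence of elementary operations on vectors. In Section~\ref{walls} we count sign changes along such sequences, prove the gluing result and deduce Theorem~\ref{main}. Section~\ref{lower} contains the lower bounds and the matching examples. Section~\ref{other} discusses the limits of the result. A small example is worked out in the appendix.

\section{From real roots to interpolation}\label{translation}

Let $\rr_d[X]$ be the space of real polynomials of degree at most $d$, where $d\geq\max_i e_i$. With the terms of~(\ref{model}) we associate the Birkhoff problem
\begin{equation}\label{birkhoff}
g^{(d-e_i)}(a_i)=\gamma_i\qquad(i=1,\ldots,s).
\end{equation}
The problem is {\em regular} in a subspace $H\subseteq\rr_d[X]$ if it has a solution $g\in H$ for all values of the $\gamma_i$. By~\cite[Proposition~2]{GK}, combined with the change of variable $x\mapsto -x$, it is regular in $\rr_d[X]$ if and only if the $s$ polynomials $(x-a_i)^{e_i}$ are linearly independent. Real roots enter the picture when we restrict the space of interpolants.

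\begin{proposition}\label{dual}
Assume that~(\ref{birkhoff}) is regular in $\rr_d[X]$, and let $H$ be the span of $(x-b_1)^d,\ldots,(x-b_m)^d$. Then~(\ref{birkhoff}) is regular in $H$ if and only if no nonzero linear combination of the $(x-a_i)^{e_i}$ vanishes at all the points $b_1,\ldots,b_m$.
\end{proposition}

\begin{proof}
The derivative of order $d-e_i$ of $(x-b_j)^d$ at $a_i$ is equal to
$$(-1)^{e_i}\,\frac{d!}{e_i!}\,(b_j-a_i)^{e_i}.$$
Regularity in $H$ therefore means that the $s\times m$ matrix $\big((b_j-a_i)^{e_i}\big)$ has independent rows. A dependence between its rows is a nontrivial linear combination of the $(x-a_i)^{e_i}$ vanishing at every $b_j$. Such a combination is a nonzero polynomial, since the $(x-a_i)^{e_i}$ are independent.
\end{proof}

In this language, Theorem~\ref{main} says that a regular Birkhoff problem with $s\geq 2$ conditions can be solved using any $4s-3$ prescribed powers $(x-b_j)^d$ with distinct $b_j$. The Atkinson--Sharma theorem concerns the full space $\rr_d[X]$, so we cannot simply quote it. We will instead carry out the underlying count on the side of the powers.

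Let $D=\max_i e_i$ and assume that $D\geq 1$. The {\em Taylor vector} of $g\in\rr_D[X]$ at a point $x$ is
$$\Big(g(x),\,g'(x),\,\frac{g''(x)}{2!},\,\ldots,\,\frac{g^{(D)}(x)}{D!}\Big),$$
with coordinates numbered from $0$ to $D$. The Taylor vector of $(x-a)^e$ at $a$ has a 1 in position $e$ and zeros elsewhere. This is the form in which we use the correspondence between powers and cells.

A {\em shear in position $k$}, where $0\leq k<D$, is the linear map which replaces the coordinate $z_k$ of a vector by $z_k+hz_{k+1}$, for some $h>0$, and leaves the other coordinates unchanged.

\begin{lemma}\label{horner}
For $h>0$, there is a finite sequence of shears which maps the Taylor vector at $x$ of every $g\in\rr_D[X]$ to its Taylor vector at $x+h$.
\end{lemma}

\begin{proof}
This is Horner's scheme. For $j=0,\ldots,D-1$ in turn, apply the shears with parameter $h$ in positions $D-1,D-2,\ldots,j$. Regard the vector as the list of coefficients of a polynomial in $y$. The first round divides this polynomial by $y-h$, leaving the remainder in position $0$ and the quotient in the positions above. Each later round does the same to the current quotient. The successive remainders and the last quotient are the coefficients in powers of $y-h$.
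\end{proof}

Number the terms of~(\ref{model}) so that $a_1\leq\cdots\leq a_s$. Choose real numbers $x_0<\cdots<x_M$, called {\em stations}, which include all the shifts. The {\em sweep} of $f$ is the following process on two vectors $u,v\in\rr^{D+1}$. Initially $u=0$, and $v$ is the Taylor vector of $f$ at $x_0$. We then visit the stations from left to right.
\begin{itemize}
\item[(i)] At a station $x$, for each $i$ such that $a_i=x$, in increasing order of $i$, we add $c_i$ to $u_{e_i}$ and subtract $c_i$ from $v_{e_i}$. This step is the {\em $i$-th transfer}.
\item[(ii)] To move to the next station, we apply the shears of Lemma~\ref{horner}, one step at a time, to both $u$ and $v$.
\end{itemize}
At each station, $u$ is the Taylor vector of the sum of the terms already transferred, and $v$ is that of the sum of the other terms. Hence $w=u+v$ is the Taylor vector of $f$. Note also that $u=0$ before the first transfer, that $v=0$ after the last one, and that transfers do not change $w$.

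\section{Walls of signs}\label{walls}

Each step of a sweep acts in a single position. We record these positions in a picture.

\begin{definition}
Let $k_1,\ldots,k_T\in\{0,\ldots,D\}$. Divide the rectangle $[0,T+1]\times[0,D+1]$ into the rows $[0,T+1]\times[k,k+1]$, numbered by $k=0,\ldots,D$ from the bottom up. For $t=1,\ldots,T$, cut row $k_t$ at abscissa $t$. The resulting pieces are called {\em bricks}, and together they form a {\em wall}.
\end{definition}

Two bricks are {\em adjacent} if they share a segment of positive length. Connectedness of a set of bricks always refers to this relation. For $0\leq t\leq T$, {\em column $t$} consists of the $D+1$ bricks met by the vertical line of abscissa $t+1/2$.

The {\em bricks of step $t$} are the bricks $P$ and $Q$ immediately to the left and to the right of the $t$-th cut and, if $k_t<D$, the brick $U$ immediately above that cut. There is only one cut at abscissa $t$, so $U$ is well defined and the bricks of a step are pairwise adjacent. Column $t$ is obtained from column $t-1$ by replacing $P$ with $Q$.

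A {\em signing} $\sigma$ assigns a sign $+$ or $-$ to every brick. We write $V_t(\sigma)$ for the number of sign changes in column $t$, and $N(\sigma)$ for the number of sign changes along the bottom row.

\begin{definition}
Step $t$ is {\em free} for $\sigma$ if $\sigma(Q)=\sigma(P)$, or if $k_t<D$ and $\sigma(Q)=\sigma(U)$. A free step has cost $0$. A step which is not free has cost $2$ if $k_t<D$, and cost $1$ if $k_t=D$. The total cost of all steps is denoted by $C(\sigma)$.
\end{definition}

The cost of a step depends only on the signs of its own bricks. If the signs are those of nonzero coordinates of a vector, a shear is a free step, because $z_k+hz_{k+1}$ has the sign of $z_k$ or that of $z_{k+1}$. The next lemma is the Budan--Fourier count in this setting.

\begin{lemma}\label{budan}
Every signing satisfies $N(\sigma)\leq V_0(\sigma)-V_T(\sigma)+C(\sigma)$.
\end{lemma}

\begin{proof}
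Let $N_t$ be the number of sign changes in the bottom row located at the first $t$ cuts. It suffices to show that step $t$ increases $N_t+V_t$ by at most its cost. If $\sigma(Q)=\sigma(P)$, nothing changes. Assume that $\sigma(Q)\neq\sigma(P)$.

If $k_t>0$, the pair of rows $k_t-1,k_t$ contributes $\pm1$ to the variation of $V_t$. If $k_t=0$ there is no such pair, but $N_t$ increases by 1. In both cases the contribution is at most 1. When $k_t=D$ there is no other contribution. When $k_t<D$, the pair of rows $k_t,k_t+1$ contributes $-1$ if $\sigma(Q)=\sigma(U)$, and $+1$ otherwise. The total is thus at most $0$ for a free step, and at most $2$ otherwise.
\end{proof}

In particular $N(\sigma)\leq C(\sigma)$ in two situations: when the first column has constant sign, so that $V_0=0$, and when the last column alternates in sign, so that $V_T=D$. The signs of $w$ are in neither situation, and for them the lemma gives only the trivial bound $D$. The remedy is to glue them to the signs of $u$ and $v$.

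\begin{proposition}[Gluing]\label{glue}
Let $\alpha,\beta,\varphi$ be three signings of a wall whose bricks are colored red or blue. Assume that:
\begin{itemize}
\item[(i)] $\varphi=\alpha$ on red bricks, and $\varphi=\beta$ on blue bricks;
\item[(ii)] the first column is blue and the last column is red;
\item[(iii)] $V_0(\alpha)=0$, $V_T(\beta)=D$ and $C(\varphi)=0$.
\end{itemize}
Then $N(\varphi)\leq C(\alpha)+C(\beta)+1$.
\end{proposition}

\begin{proof}
We first divide the wall into two parts. Let $\cL_0$ be the connected component of the set of blue bricks which contains the first column. The last column is connected and red, so it lies in a single connected component $\cR$ of the complement of $\cL_0$. Let $\cL$ be the complement of $\cR$. It is the union of $\cL_0$ and of the remaining components of the complement of $\cL_0$. The wall is connected, so each of these components is adjacent to $\cL_0$. Hence $\cL$ is connected. This partition has two properties.

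\smallskip
(a) {\em If a brick $X\in\cL$ is adjacent to a brick $Y\in\cR$, then $X$ is blue and $Y$ is red.}
Indeed, $X$ belongs to $\cL_0$, for otherwise it would be in the same component of the complement of $\cL_0$ as $Y$. So $X$ is blue. If $Y$ were blue, it would belong to $\cL_0$ as well.

\smallskip
(b) {\em In the bottom row, all bricks of $\cL$ come before all bricks of $\cR$.}
The first brick of this row is in $\cL$ and the last one is in $\cR$. Suppose that in this row some $Y\in\cR$ precedes some $X\in\cL$. Since $\cL$ is connected, we can draw an arc through its bricks from the bottom edge of the first brick to the bottom edge of $X$. Likewise, we can draw an arc through the bricks of $\cR$ from the bottom edge of $Y$ to the bottom edge of the last brick. We let these arcs pass from brick to brick through interior points of common segments, so that they are disjoint. But their endpoints interlace on the boundary of the rectangle, which contradicts the Jordan curve theorem.

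\smallskip
Now define two new signings:
$$\sigma=\begin{cases}\alpha&\text{on }\cL,\\ \varphi&\text{on }\cR,\end{cases}
\qquad\qquad
\tau=\begin{cases}\varphi&\text{on }\cL,\\ \beta&\text{on }\cR.\end{cases}$$
Consider a step. If all its bricks are in $\cR$, then $\sigma=\varphi$ on them and the step is free for $\sigma$. Otherwise one of them is in $\cL$. The bricks of a step are pairwise adjacent, so by (a) those which are in $\cR$ are red. By (i), $\sigma=\alpha$ on all the bricks of the step. This shows that $C(\sigma)\leq C(\alpha)$. The first column is in $\cL$, so $V_0(\sigma)=0$, and Lemma~\ref{budan} gives $N(\sigma)\leq C(\alpha)$.

The argument for $\tau$ is similar. A step whose bricks are all in $\cL$ is free for $\tau$. For any other step, the bricks which are in $\cL$ are blue by (a), so $\tau=\beta$ on all its bricks. Hence $C(\tau)\leq C(\beta)$. The last column is in $\cR$, so $V_T(\tau)=D\geq V_0(\tau)$, and Lemma~\ref{budan} gives $N(\tau)\leq C(\beta)$.

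Finally, consider a sign change of $\varphi$ between two consecutive bricks of the bottom row. If both are in $\cR$, it is a sign change of $\sigma$. If both are in $\cL$, it is a sign change of $\tau$. By (b), there is only one other pair of consecutive bricks. Therefore $N(\varphi)\leq N(\sigma)+N(\tau)+1$.
\end{proof}

We can now bound the number of sign changes of a sum of affine powers.

\begin{theorem}\label{signs}
Let $f$ be of the form~(\ref{model}) with $s\geq 2$. If $y_0<\cdots<y_n$ and $f(y_{j-1})f(y_j)<0$ for $j=1,\ldots,n$, then $n\leq 4s-4$.
\end{theorem}

\begin{proof}
We may assume that $n\geq 1$, so that $D=\max_i e_i\geq 1$. The hypothesis is preserved by small changes of the $c_i$. We may therefore assume that all the $c_i$ are nonzero and that $f$ has degree exactly $D$. Choose stations which include all the $a_i$ and all the $y_j$, and such that none of $f,f',\ldots,f^{(D)}$ vanishes at the first or at the last station.

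Consider the sweep of $f$, and the wall given by the positions in which its steps act. Each of the vectors $u,v,w$ labels the bricks with real numbers: the labels in column $t$ are the coordinates of the vector after $t$ steps.

Some labels may be zero, and we remove them by a perturbation. We use two auxiliary vectors $p,q$ which undergo the shears of the sweep and are unaffected by the transfers. The vector $p$ is specified by its initial value, all of whose coordinates have the sign of $c_1$. Shears preserve this property. The vector $q$ is specified by its final value, whose coordinates are nonzero and alternate in sign, with $q_{e_s}$ of the sign of $c_s$. The inverse of a shear replaces $q_k$ by $q_k-hq_{k+1}$, which has the sign of $q_k$. Thus $q$ has this same sign pattern at all times. Set
$$\tilde u=u+\varepsilon p,\qquad \tilde v=v+\delta q,\qquad \tilde w=\tilde u+\tilde v.$$
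The labels of $p$ and $q$ are nonzero. Hence, for $(\varepsilon,\delta)$ outside a finite union of lines, no label of $\tilde u$, $\tilde v$ or $\tilde w$ is zero. We take such a pair with $\varepsilon,\delta>0$ sufficiently small, and let $\alpha,\beta,\varphi$ be the signs of $\tilde u,\tilde v,\tilde w$. We color a brick red if $|\tilde u|>|\tilde v|$ there, and blue otherwise.

Let us check the hypotheses of Proposition~\ref{glue}. Condition (i) holds because a nonzero sum of two numbers has the sign of a summand of largest absolute value. In the first column $u=0$ and no label of $v$ vanishes. In the last column $v=0$ and no label of $u$ vanishes. This gives (ii) for small $\varepsilon$ and $\delta$. In the first column $\tilde u=\varepsilon p$ and in the last column $\tilde v=\delta q$, so $V_0(\alpha)=0$ and $V_T(\beta)=D$. Shears are free for all three signings, and transfers do not change $\tilde w$. Hence $C(\varphi)=0$, and (iii) holds.

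It remains to add up the costs of the transfers. The first transfer replaces the label $\varepsilon p_{e_1}$ of $\tilde u$ by $\varepsilon p_{e_1}+c_1$, which has the same sign. So it is free for $\alpha$. The last transfer replaces the label $\delta q_{e_s}+c_s$ of $\tilde v$ by $\delta q_{e_s}$, which has the same sign. So it is free for $\beta$. There remain $s-1$ transfers for each of the two signings, each of cost at most 2. Let $i$ be an index such that $e_i=D$. Since $s\geq 2$, we have $i\neq 1$ or $i\neq s$. The $i$-th transfer thus occurs at least once among these $2(s-1)$ transfers, and it costs at most 1. Consequently
$$C(\alpha)+C(\beta)\leq 4(s-1)-1,$$
and Proposition~\ref{glue} gives $N(\varphi)\leq 4s-4$.

The numbers $f(y_0),\ldots,f(y_n)$ appear in this order among the labels of $w$ in the bottom row. A small perturbation does not change their signs, so $n\leq N(\varphi)$.
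\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Let $z_1,\ldots,z_m$ be the distinct real roots of $f$. If all the shifts are equal, Descartes' rule gives $m\leq 2s-1\leq 4s-4$.

Otherwise the $s$ powers $(x-a_i)^{e_i}$ have no common root, so some linear combination $g$ of them vanishes at none of the $z_j$. Let $\eta>0$ be small. Near a root of $f$ of odd multiplicity, both $f+\eta g$ and $f-\eta g$ change sign. Near a root of even multiplicity, one of them changes sign at least twice. Together these two polynomials have at least $2m$ sign changes, so one of them has at least $m$. It is again a sum of $s$ affine powers, and Theorem~\ref{signs} gives $m\leq 4s-4$. \qed

\section{Lower bounds}\label{lower}

For a real polynomial $f$, let $A(f)$ be the least number of terms in an expression~(\ref{model}) for $f$. We place no restriction on the exponents, which may exceed the degree of $f$.

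\begin{theorem}[Simple roots]\label{simple}
Let $f$ have at least $d\geq 2$ simple real roots. Then $A(f)\geq d/4+1$. More generally, if $f$ is a pointwise limit of sums of $s$ affine powers, then $s\geq d/4+1$.
\end{theorem}

\begin{proof}
There are $d+1$ points at which the signs of $f$ alternate. Any function close enough to $f$ at these points has the same signs there. A single affine power changes sign at most once, so $s\geq 2$. Theorem~\ref{signs} now gives $d\leq 4s-4$.
\end{proof}

This applies to $(x-1)(x-2)\cdots(x-d)$, and to the Chebyshev, Legendre and Hermite polynomials of degree $d$. Since $A(f)\leq\lceil(d+1)/2\rceil$ in degree $d$~\cite{GK}, the bound is within a factor of 2 of the truth for all of them.

Theorem~\ref{main} cannot hold if roots are counted with multiplicity, as the polynomial $x^e$ shows. It turns out that only one root can be responsible for such a failure.

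\begin{theorem}[Multiple roots]\label{multiple}
Let $f\neq 0$ have $m\geq 2$ distinct real roots, with multiplicities $\mu_1\geq\mu_2\geq\cdots\geq\mu_m$. Then
$$\mu_2+\cdots+\mu_m\leq 4A(f)-5.$$
\end{theorem}

\begin{proof}
Let $r_l$ be the number of distinct real roots of $f^{(l)}$, and let $0\leq l\leq\mu_2-2$. By Rolle's theorem, $f^{(l+1)}$ has at least $r_l-1$ real roots which are not roots of $f^{(l)}$. It also vanishes at each root of $f$ of multiplicity at least $l+2$, and these points are roots of $f^{(l)}$. The root of multiplicity $\mu_1$ is one of them. Hence
$$r_{l+1}\geq r_l+\#\{j\geq 2:\ \mu_j\geq l+2\}.$$
Summing over $l$ and using $r_0=m$, we obtain
$$r_{\mu_2-1}\geq m+\sum_{j\geq 2}(\mu_j-1)=1+\sum_{j\geq 2}\mu_j.$$
We have $A(f)\geq 2$ because $m\geq 2$. The polynomial $f^{(\mu_2-1)}$ is nonzero, and it is a sum of $A(f)$ affine powers, some of which may have coefficient zero. We conclude by Theorem~\ref{main}.
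\end{proof}

\begin{corollary}
Let $f$ be a polynomial of degree $d$ whose roots are all real, and let $\mu<d$ be their largest multiplicity. Then
$$\frac{d-\mu+5}{4}\leq A(f)\leq d-\mu+1.$$
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{multiple}. For the upper bound, expand $f$ in powers of $x-a$, where $a$ is a root of multiplicity $\mu$.
\end{proof}

\begin{remark}
Theorem~\ref{main} also bears on black box algorithms. Whether a sum of $s\geq 2$ affine powers is the zero polynomial can be decided from its values at any $4s-3$ distinct real points. Applying the theorem to a difference, we see that the polynomial is determined by its values at any $8s-3$ distinct real points. No bound on the exponents is needed.
\end{remark}

We finish this section by showing that Theorem~\ref{main} is optimal for every~$s$.

\begin{proposition}\label{sharp}
For every $s\geq 2$ there is a nonzero sum of $s$ affine powers with $4s-4$ distinct real roots.
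\end{proposition}

\begin{proof}
We first claim that for every $r\geq 0$ there are odd integers $n_j$, positive numbers $\gamma_j$ and points $1=z_0<n_1<z_1<\cdots<n_r<z_r$ such that the function
$$S(x)=\exp(x)-\exp(-x)-G(x),\qquad\text{where}\quad G(x)=\sum_{j=1}^r\gamma_jx^{n_j},$$
is positive at each $z_j$ and negative at each $n_j$. This is clear for $r=0$. To go from $r$ to $r+1$, take an odd integer $n>z_r$ and add the term $\exp(n)(x/n)^n$ to $G$. The new function $S$ is negative at $n$. The added term tends to 0 uniformly on $[0,z_r]$ as $n\to\infty$, so for large $n$ the earlier signs are unchanged. Set $n_{r+1}=n$. Since $S(x)\to+\infty$ as $x\to+\infty$, we can choose $z_{r+1}>n$ with $S(z_{r+1})>0$. This proves the claim.

Take $r=s-2$. The function $S$ is odd, so its signs alternate on the set $Y$ formed by the $4s-6$ points $\pm z_j$ and $\pm n_j$. It is negative at the first point of $Y$ and positive at the last. Fix $\lambda>1$ so close to 1 that $\exp(x)-\exp(-\lambda x)-G(x)$ has the same signs as $S$ on $Y$. For an even integer $m$, consider
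$$f_m(x)=\Big(1+\frac xm\Big)^{m+2}-\Big(1-\frac{\lambda x}{m}\Big)^{m}-G(x).$$
This is a sum of $s$ affine powers, and for large $m$ it has the same signs as $S$ on $Y$. Fix $\xi>0$ such that $\lambda\xi-1>1+\xi$. For large $m$ we have $m\xi>z_r$ and
$$f_m(m\xi)\leq(1+\xi)^{m+2}-(\lambda\xi-1)^m<0.$$
For large $m$ the polynomial $f_m$ also has even degree $m+2$ and a positive leading coefficient, so it is positive near $-\infty$ and near $+\infty$. This gives one sign change to the left of $Y$ and two to its right. Together with the $4s-7$ sign changes on $Y$, we obtain $4s-4$ roots.
\end{proof}

\section{Other fields and exponents}\label{other}

The coefficients $c_i$ in Theorem~\ref{main} may be taken complex, since the theorem can be applied to the real or to the imaginary part of $f$. The shifts, on the other hand, must be real. The polynomial
$$(x+\sqrt{-1})^d+(x-\sqrt{-1})^d$$
has only two terms, but it has the $d$ simple real roots $\cot\frac{(2j-1)\pi}{2d}$ for $j=1,\ldots,d$. By Theorem~\ref{simple}, for $d\geq 2$ it needs at least $d/4+1$ terms with real shifts.

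Our proof also relies on the exponents being nonnegative integers and on the polynomials $x-a_i$ having degree 1. These two assumptions are what allows a term to enter the wall through a single brick. We do not know whether the number of isolated real zeros of $\sum_{i=1}^s c_i|x-a_i|^{e_i}$ is $O(s)$ for arbitrary real exponents. Nor do we know whether a nonzero sum $\sum_{i=1}^s c_iQ_i^{e_i}$ has $O(st)$ distinct real roots, when the $Q_i$ are real polynomials of degree at most $t$ and the $e_i$ are nonnegative integers. Theorem~\ref{main} is the case $t=1$ of this last question. A positive answer in general would give a lower bound of order $d/t$ over the reals in the model of~\cite{KKPS}.

\appendix

\section*{Appendix: an extremal example with two terms}

We follow the proof of Theorem~\ref{signs} on the polynomial
$$f(x)=x^4-25(x-1)^2=(x^2-5x+5)(x^2+5x-5).$$
Here $s=2$ and $D=4$. At the stations $-6,0,1,2,4$ the values of $f$ are $71,-25,1,-9,31$, so $f$ has $4s-4=4$ real roots. The sweep goes through the following states, where coordinates are listed from position 0 to position 4.
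$$\begin{array}{l|c|c}
\text{station}&u&v\\ \hline
-6&0&(71,-514,191,-24,1)\\
0,\text{ before transfer 1}&0&(-25,50,-25,0,1)\\
0,\text{ after transfer 1}&(0,0,0,0,1)&(-25,50,-25,0,0)\\
1,\text{ before transfer 2}&(1,4,6,4,1)&(0,0,-25,0,0)\\
1,\text{ after transfer 2}&(1,4,-19,4,1)&0\\
2&(-9,-18,-1,8,1)&0\\
4&(31,106,71,16,1)&0
\end{array}$$
Since $c_1>0$, the auxiliary vector $p$ is positive. Since $c_2<0$ and $e_2=2$, the auxiliary vector $q$ has signs $(-,+,-,+,-)$. Zero entries in the table take their signs from $p$ and $q$.

For $\alpha$, the first transfer is free. The second one changes the sign in row 2 from $+$ to $-$ under a positive brick, so $C(\alpha)=2$. For $\beta$, the second transfer is free. The first one changes the sign in the top row from $+$ to $-$, so $C(\beta)=1$.

Proposition~\ref{glue} therefore allows at most $2+1+1=4$ sign changes, and all of them occur. The root near $-5.85$ is charged to $\beta$. The root near $0.85$ corresponds to the place where the bottom row passes from $\cL$ to $\cR$. The roots near $1.38$ and $3.62$ are charged to $\alpha$.

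\end{document}
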